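# Random groups have no small linear representations: a counting proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozma and Lubotzky proved that, for fixed $k$, a Gromov random group of positive density asymptotically almost surely has no representation of degree $k$, over any field, whose image has more than two elements. Their proof uses dimension theory, Bézout's theorem and the effective Nullstellensatz. We give a one-page proof that uses only counting and linearity of expectation, and treats all fields at once. A short variant shows that $O(\log l)$ relators of length $l$ suffice, and that at positive density the degree may grow exponentially with $l$.

## 1. Introduction

Let $m\ge2$, $k\ge1$, $l\ge2$ and $u\ge1$ be integers. Let $X=\{x_1^{\pm1},\dots,x_m^{\pm1}\}$, and let $S_l$ be the set of reduced words of length $l$ in these $2m$ letters. Choose $r_1,\dots,r_u\in S_l$ uniformly and independently, and put
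$$\Gamma=\langle x_1,\dots,x_m\mid r_1,\dots,r_u\rangle .$$
When $u=\lfloor |S_l|^d\rfloor$, this is the *Gromov random group of density $d$*. We study the probability
$$p=\mathbb P\big(\text{there are a field } F \text{ and a homomorphism } \rho:\Gamma\to \mathrm{GL}_k(F) \text{ with } |\rho(\Gamma)|>2\big).$$
Images of order two cannot be excluded, since $\Gamma$ maps onto $\mathbb Z/2\mathbb Z$ when $l$ is even. We write "a.a.s." for "with probability tending to $1$ as $l\to\infty$", and $\log$ for the natural logarithm.

### Previous results

**Theorem (Kozma–Lubotzky [KL, Theorems 1 and 8]).** *Fix $m\ge2$ and $k\ge1$. At any density $d>0$, we have $p\to0$ as $l\to\infty$. The same holds whenever $u\ge(3l)^{7m^2k^4}$.*

The proof in [KL] is the only earlier one I know. It has three stages.

1. A return estimate for non-backtracking walks on multigraphs handles a single representation.
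2. Bézout's theorem and a descent on the dimensions of the components of the representation variety handle a single algebraically closed field. For this, $15m^3k^4\log l$ relators suffice [KL, Lemma 7].
3. An effective Nullstellensatz with bounds on denominators transfers the result from $\mathbb C$ to all large characteristics. A union bound over the remaining primes, and a further use of the Nullstellensatz, finish the proof.

### What is new

The main contribution is an elementary proof of the following bound.

**Theorem A.** *Put $n=2mk^2$. Then*
$$p\le \frac{n^2(l+1)^{n+1}}{u}.$$

This contains both assertions of the Kozma–Lubotzky theorem. The first follows because $u$ grows exponentially in $l$ at positive density. The second follows because $n+1<7m^2k^4$.

Section 2 gives the complete proof and quotes no outside result. In place of stage 1 we look at the last two letters of a word. In place of stages 2 and 3 we count integer polynomials with bounded coefficients. No algebraic geometry is used, and the characteristic of the field plays no role.

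Section 3 is not needed for the Kozma–Lubotzky theorem. It shows that the same method gives more.

**Theorem B.** *For each $m\ge2$ there is $l_0(m)$ such that, for all $l\ge l_0(m)$, all $k\ge1$ and all $u\ge20m^2k^2\log l$,*
$$p\le e^{-u/(10m)}.$$

So all fields together need fewer relators than [KL] uses for one field. Moreover, $k$ may depend on $l$.

**Corollary C.** *Fix $m\ge2$ and $d>0$. A.a.s., every representation of the Gromov random group of density $d$, over any field and of degree at most $(2m-1)^{dl/2}/l$, has image of order at most $2$.*

For $d<1/6$ these groups are a.a.s. linear over $\mathbb Z$, by Ollivier–Wise [OW] and Agol [A]. Corollary C shows that the degree of a faithful representation must be at least exponential in $l$.

### Sources of the ideas

Counting subset sums of integer polynomials in order to treat all fields at once is an idea of Nelson [N]. He used it to count representable matroids, building on the zero-pattern bound of Rónyai, Babai and Ganapathy [RBG]. Leaving out one sample and averaging is standard in learning theory and geometric optimization; see Gärtner and Welzl [GW]. Lemma 1 is the case of [KL, Lemma 6] that we need, with a slightly weaker constant and a shorter proof.

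## 2. Proof of Theorem A

From now on, a *representation* is a homomorphism $\rho$ from the free group on $x_1,\dots,x_m$ to $\mathrm{GL}_k(F)$, for some field $F$. Different representations may use different fields. We call $\rho$ *large* if its image has more than two elements, and say that $\rho$ *kills* a word $w$ if $\rho(w)=I$. Thus $p$ is the probability that some large representation kills all of $r_1,\dots,r_u$.

Call an index $i\in\{1,\dots,u\}$ *essential* if some representation kills every $r_j$ with $j\ne i$ but does not kill $r_i$. We show that there are never many essential indices, although each index is essential with probability at least $p/(2m)$.

**Lemma 1.** *If $\rho$ is a fixed large representation and $w$ is uniform in $S_l$, then $\mathbb P(\rho(w)\ne I)\ge\frac1{2m}$.*

*Proof.* The map $\rho$ is not constant on $X$. Otherwise its image would be generated by one element $g$ with $g=g^{-1}$.

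Call a letter $a$ *bad* if $\rho$ is constant on $X\setminus\{a^{-1}\}$, the set of letters that may follow $a$. Any two of these sets intersect and together cover $X$. So at most one letter is bad.

Write $w=vb$, where $b$ is the last letter. By symmetry the last letter of $v$ is uniform in $X$, so with probability at least $\frac{2m-1}{2m}$ it is not bad. Given such a $v$, the letter $b$ is uniform among $2m-1$ letters on which $\rho$ is not constant. At least one of them has $\rho(b)\ne\rho(v)^{-1}$. Hence
$$\mathbb P(\rho(w)\ne I)\ge\frac{2m-1}{2m}\cdot\frac1{2m-1}=\frac1{2m}.\qquad\square$$

**Lemma 2.** *For every choice of $r_1,\dots,r_u\in S_l$, the set $E$ of essential indices satisfies $|E|\le k^2n(l+1)^{n+1}$.*

*Proof.* For each of the $2m$ letters $a\in X$, take a $k\times k$ matrix $M_a$ of new commuting indeterminates. There are $n$ indeterminates in all, and no relation is imposed between $M_a$ and $M_{a^{-1}}$. If $r_j=a_1\cdots a_l$, put
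$$P_j=M_{a_1}\cdots M_{a_l}-I .$$
This is a matrix of integer polynomials. To *evaluate at a representation $\rho$* means to substitute $\rho(a)$ for $M_a$ for every $a\in X$. Thus $P_j(\rho)=\rho(r_j)-I$.

For $J\subseteq E$ let $Q_J=\sum_{j\in J}P_j$. For $i\in E$, let $\rho_i$ be a representation showing that $i$ is essential. Then $P_j(\rho_i)\ne0$ exactly when $j=i$, so
$$Q_J(\rho_i)\ne0\iff i\in J .$$
Hence $Q_J$ determines $J$, and the $2^{|E|}$ matrices $Q_J$ are distinct.

Now count the possibilities for $Q_J$. A word that occurs twice among the relators cannot have an essential index, so $|E|\le|S_l|\le(2m)^l$. Each entry of $M_{a_1}\cdots M_{a_l}$ is a sum of $k^{l-1}$ monomials of degree $l$. So every coefficient in $Q_J$ is an integer of absolute value at most $(2m)^lk^{l-1}\le n^l$. This leaves at most
$$2n^l+1\le(2n)^l\le2^{nl}$$
values for each coefficient. The matrix has $k^2$ entries, and there are at most $(l+1)^n$ monomials of degree at most $l$. Therefore
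$$2^{|E|}\le\big(2^{nl}\big)^{k^2(l+1)^n},$$
which gives the claim. $\square$

*Proof of Theorem A.* Fix $i$, and reveal the relators $r_j$ with $j\ne i$. With probability at least $p$, some large representation kills them all. In that case choose one such representation $\rho$, depending only on the revealed relators. Since $r_i$ is independent of them, Lemma 1 shows that $\rho(r_i)\ne I$ with conditional probability at least $1/(2m)$.

So each index is essential with probability at least $p/(2m)$. Summing over $i$ and using Lemma 2,
$$\frac{up}{2m}\le\mathbb E|E|\le k^2n(l+1)^{n+1}.$$
As $2mk^2=n$, this is Theorem A. $\square$

This completes the proof of the Kozma–Lubotzky theorem.

**Remark (odd length).** As noted in [KL], for odd $l$ the image is a.a.s. trivial. The proof above gives this too. If $l$ is odd and $\rho$ takes a constant value $g\ne I$ on $X$, then $\rho(w)=g$ for every $w\in S_l$. So Lemma 1 holds for every non-trivial representation. Hence, for odd $l$, all our bounds hold with $|\rho(\Gamma)|>1$ in the definition of $p$.

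## 3. Logarithmically many relators and exponential degree

To prove Theorem B, we leave out an arbitrary set of relators instead of a single one. The *support* of a representation $\rho$ is the set $\{j:\rho(r_j)\ne I\}$. Let $N$ be the number of subsets of $\{1,\dots,u\}$ that occur as supports.

The next lemma is a matrix version of [N, Theorem 2.1], and its proof follows Nelson's.

**Lemma 3.** *For every choice of $r_1,\dots,r_u\in S_l$, we have $N\le nul\binom{ul+n}{n}$.*

*Proof.* For each support $J$, fix a representation $\rho_J$ with that support. For each $j\in J$, choose an entry of $P_j$ that does not vanish at $\rho_J$. Let $g_J$ be the product of the chosen entries, with $g_\emptyset=1$. Then $g_J(\rho_J)\ne0$, because a field has no zero divisors. Also $g_K(\rho_J)=0$ for every support $K\not\subseteq J$.

The $2^N$ sums $\sum_{J\in\mathcal A}g_J$, where $\mathcal A$ is a family of supports, are distinct. Indeed, suppose two different families have the same sum. Cancel the supports common to both, and let $J$ be minimal under inclusion among those that remain. Evaluating at $\rho_J$ gives $g_J(\rho_J)=0$, a contradiction.

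Each entry of $P_j$ is a sum of at most $2k^l$ monomials with signs $\pm$, and $N\le2^u$. So each of our sums has degree at most $ul$, and its coefficients have absolute value at most
$$2^u(2k^l)^u\le(2k)^{ul}\le n^{ul}.$$
This leaves at most $2n^{ul}+1\le2^{nul}$ values for each of the $\binom{ul+n}{n}$ coefficients. Hence $2^N\le2^{nul\binom{ul+n}{n}}$. $\square$

*Proof of Theorem B.* Fix $J\subseteq\{1,\dots,u\}$, and reveal the relators $r_j$ with $j\notin J$. With probability at least $p$, some large representation kills them all. Choose one, depending only on the revealed relators. By Lemma 1 and independence, it kills none of the remaining relators with conditional probability at least $(2m)^{-|J|}$.

So $J$ is a support with probability at least $p\,(2m)^{-|J|}$. Summing over $J$ and using Lemma 3,
$$p\Big(1+\frac1{2m}\Big)^u\le\mathbb EN\le nul\binom{ul+n}{n}.\tag{1}$$

It remains to estimate the two sides. Put $s=u/n$ and $q=e(1+sl)$. Then
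$$\binom{ul+n}{n}\le\Big(\frac{e(ul+n)}{n}\Big)^n=q^n,\qquad nul=n^2sl\le e^nsl\le q^n.$$
Also $\log(1+\frac1{2m})\ge\frac1{2m+1}\ge\frac2{5m}$. So (1) gives
$$p\le\exp\Big(u\Big(f(s)-\frac2{5m}\Big)\Big),\qquad\text{where } f(s)=\frac{2+2\log(1+sl)}{s}.$$
The function $f$ is decreasing for $s>0$, and the hypothesis on $u$ says that $s\ge10m\log l$. The value $f(10m\log l)$ depends only on $m$ and $l$, and tends to $\frac1{5m}$ as $l\to\infty$. Hence $f(s)\le\frac3{10m}$ for $l\ge l_0(m)$, and then $p\le e^{-u/(10m)}$. $\square$

*Proof of Corollary C.* Take $k=\lfloor(2m-1)^{dl/2}/l\rfloor$. Since $|S_l|\ge(2m-1)^l$, for large $l$ we have $k\ge1$ and
$$u=\lfloor|S_l|^d\rfloor\ge k^2l^2\ge20m^2k^2\log l.$$
Theorem B gives $p\to0$. Smaller degrees are covered because $\mathrm{GL}_{k'}(F)$ embeds in $\mathrm{GL}_k(F)$ for $k'\le k$. $\square$
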